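\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}

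\begin{document}

\title{Atypical Exit Events Near an Arbitrary Unstable Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exit of a small noise diffusion from a domain containing a linearly unstable equilibrium. Bakhtin and Chen found exact polynomial asymptotics for atypical exit locations when the equilibrium is a smoothly linearizable source with simple real eigenvalues. We obtain exact asymptotics, jointly for the exit location and the exit time, with no linearization and no further condition on the spectrum. Saddles, center directions, resonances, multiple and complex eigenvalues are all allowed. The coefficients are $C^{1,\alpha}$, and the noise only has to satisfy Kalman's rank condition. Jordan blocks produce logarithmic corrections, and complex eigenvalues can make the prefactor oscillate. For sources with smoother data and elliptic noise, we also find the asymptotics of the exit density uniformly on the boundary, which removes all restrictions on the exit set.
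\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with rare exits of the diffusion
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\eps\sigma(X_t)\,dW_t
\end{equation}
from a domain $\DD\subset\R^d$ containing an unstable zero of $b$, as $\eps\to0$. Such exits drive the long-term behavior of noisy heteroclinic networks. Their probabilities are too large to be seen on the exponential scale of the Freidlin--Wentzell theory.

Typical exits are well understood. Kifer \cite{Kif81} showed that they occur along the most unstable direction, after a time of order $\log\eps^{-1}$. Limit laws were obtained in \cite{Eiz84}, \cite{Day95}, \cite{Bak11}, and extended to resonant planar saddles in \cite{AB11} and to a Jordan block in \cite{BP19b}.

The study of atypically long exit times began with Mikami \cite{Mik95}, who conjectured the exponent of their polynomial decay. Exact asymptotics were found in dimension one in \cite{BP19a}, and for a class of sources in \cite{BC21b}. The work closest to ours is that of Bakhtin and Chen \cite{BC21a}. They assume that $Db(0)$ has simple real eigenvalues $\lambda_1>\dots>\lambda_d>0$, that the flow is $C^5$-conjugate to its linear part, and that $\sigma(0)$ has full rank. For a set $A\subset\partial\DD$ with a regularity property, they prove that
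\begin{equation}\label{eq:BC}
\PP\{X_\tau\in A\}=\eps^{\rho_i}(\mu(A)+o(1)),\qquad \rho_i=\sum_{j<i}\Big(\frac{\lambda_j}{\lambda_i}-1\Big),
\end{equation}
where $\tau$ is the exit time and $i$ is the dimension of the smallest strong unstable manifold that meets $\overline A$. They leave two problems open: saddles, and the joint law of $X_\tau$ and $\tau$. Planar saddles were subsequently treated in \cite{BCP22}. We are not aware of an analogue of \eqref{eq:BC} for saddles with several unstable directions, or for resonant, multiple or complex eigenvalues.

\medskip

We solve both problems and remove the assumptions on the spectrum and the conjugacy. Every unstable equilibrium carries a flag $M^1\subset\dots\subset M^k$ of invariant manifolds, which is finer than the flag of strong unstable manifolds if there are Jordan blocks. For a regular set $A$ whose closure first meets $M^i$, Theorem~\ref{thm:main} gives
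\[
\PP\{X_\tau\in A\}=\eps^{\rho_i}\,T_i^{-\kappa_i}\big(\mu^i_\eps(A)+o(1)\big),\qquad T_i\sim\lambda_i^{-1}\log\eps^{-1},
\]
together with the conditional law of $(X_\tau,\tau-T_i)$. The exponents and the measures $\mu^i_\eps$ are explicit. The measures depend on $\eps$ only through a rotation, which is absent for real eigenvalues. The process may start near the equilibrium or near a point of its stable manifold. The same argument gives the exact tail of the exit time (Theorem~\ref{thm:time}) and hence Mikami's conjecture for an arbitrary spectrum.

For sources we also remove the regularity condition on $A$. Under extra smoothness and ellipticity, Theorem~\ref{thm:density} shows that the exit density is uniformly equivalent to that of the \emph{deterministic} flow started from a Gaussian perturbation of the initial point. We do not prove such a pointwise statement for saddles.

The proofs in \cite{BC21a}, \cite{BC21b}, \cite{BCP22} iterate Malliavin calculus density estimates in linearizing coordinates. We instead vary the noise in finitely many directions on an initial time interval and follow the resulting disc under the stochastic flow. The individual tools are classical. The variation of the noise is an instance of the stratification method \cite{DLS98}, and the disc is controlled by the graph transform \cite{HPS77}. Jordan blocks are handled with the Jacobson--Morozov weights. The limit \eqref{eq:Theta} goes back to \cite{Eiz84}. Random invariant manifolds were combined with hypoelliptic smoothing to bound exit times in \cite{BBCL24}. The boundary layer argument of Section~\ref{sec:borel} is in the spirit of Day's work \cite{Day84} on attracting equilibria.

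Section~\ref{sec:heur} discusses two examples, and Section~\ref{sec:setting} states the results. The proofs occupy Sections~\ref{sec:proof}--\ref{sec:borel}.

\section{A heuristic computation for two simple cases}\label{sec:heur}

Nothing in this section is used in the proofs. Let us replace the noise by an initial condition $\eps Z$, with $Z=(Z_1,Z_2)$ Gaussian, and ask for an exit from the square $(-1,1)^2$ through a horizontal side.

The resonant system $\dot x_1=2x_1+x_2^2$, $\dot x_2=x_2$ has no $C^2$ linearization. Its solution is $x_2=\eps e^tZ_2$, $x_1=e^{2t}(\eps Z_1+t\eps^2Z_2^2)$. When $|x_2|$ reaches $1$, we have $x_1=Z_1/(\eps Z_2^2)+t$. So $Z_1$ must fall into an interval of length $2\eps Z_2^2$. The resonance moves this interval by $O(\eps\log\eps^{-1})$ but preserves its length, and \eqref{eq:BC} survives. What matters is how the flow transforms volume.

For the Jordan block $\dot x_1=x_1+x_2$, $\dot x_2=x_2$, we have $x_1=\eps e^t(Z_1+tZ_2)$ and $x_2=\eps e^tZ_2$. Now $|x_1|\le|x_2|$ forces $Z_2$ into an interval of length of order $t^{-2}$ around $-Z_1/t$. The probability is of order $(\log\eps^{-1})^{-2}$, and the exit occurs when $\eps e^t/t$ is of order $1$. Thus the two directions effectively grow like $te^t$ and $t^{-1}e^t$, and they are driven by $Z_2$ and $-Z_1$, in this reversed order.

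\section{Setting and the main results}\label{sec:setting}

Let $\DD\subset\R^d$ be a bounded open set containing $0$, let $W$ be a Wiener process of any finite dimension, and let $(S_t)$ be the flow of $b$. We put $\ell=\log\eps^{-1}$ and $\tau=\inf\{t\ge0:X_t\notin\DD\}$. The symbol $O(\eps^\infty)$ means $O(\eps^q)$ for every $q$. Functions of $X_\tau$ are set to zero if $\tau\in\{0,\infty\}$.

\begin{itemize}
\item[(A1)] The coefficients $b$ and $\sigma$ are $C^{1,\alpha}$ for some $\alpha\in(0,1)$, $b(0)=0$, and $\ba=Db(0)$ has an eigenvalue with positive real part.
\end{itemize}
Only the values near $\overline\DD$ matter, so we take $b,\sigma$ compactly supported.

Call $\gamma>0$ \emph{regular} if it is not the real part of an eigenvalue. Let $F_\gamma$ and $G_\gamma$ be the spectral subspaces of $\ba$ with real parts above and below $\gamma$. By the strong unstable manifold theorem \cite[Section~5]{HPS77},
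\[
M_\gamma=\{x:\ |S_{-t}x|=O(e^{-\gamma t})\text{ as }t\to\infty\}
\]
is an invariant, injectively immersed $C^1$ manifold that depends only on $F_\gamma$. It is the union of the forward images of a local graph $\iota(u)=u+H(u)$, $u\in F_\gamma$, where $H$ is a $C^1$ map into $G_\gamma$ with $H(0)=0$ and $DH(0)=0$. For small $\gamma$ we get the unstable subspace $F^u$, with spectral projection $\pi^u$, and the unstable manifold $M^u$. Our remaining assumptions are these.

\begin{itemize}
\item[(A2)] The ranges of $\pi^u\ba^q\sigma(0)$, $q\ge0$, span $F^u$.
\item[(A3)] For $x\in M^u\setminus\{0\}$, the time $t(x)=\inf\{t\in\R:S_tx\notin\DD\}$ is finite. Near $\psi(x)=S_{t(x)}x$, the set $\DD$ is one side of a $C^1$ hypersurface transversal to $b$.
\item[(A4)] $X_0=x_0+\eps\xi_\eps$, where $S_tx_0$ stays in $\DD$ for $t\ge0$ and tends to $0$ exponentially ($x_0=0$ is allowed). The vectors $\xi_\eps$ are independent of $W$, converge in law to $\xi_0$, and satisfy $\sup_\eps\EE|\xi_\eps|^q<\infty$ for all $q$.
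\end{itemize}
By the implicit function theorem, $t(\cdot)$ and $\psi$ are $C^1$ on $M^u\setminus\{0\}$.

\subsection{Exponents}
Write $\ba=\bl+\br+\bn$ with commuting terms, where $\bl$ is diagonalizable over $\R$, $\br$ is semisimple with imaginary spectrum, and $\bn$ is nilpotent. Choose a Jordan basis whose set of chains is invariant under complex conjugation, with real chains for real eigenvalues. Normalize each chain $e_0,\dots,e_l$ by $\bn e_q=qe_{q-1}$. Two real operators commuting with $\bl$ and $\br$ are defined by
\[
\bh e_q=(l-2q)e_q,\qquad \bw e_q=(-1)^{l-q}e_{l-q}.
\]
If $\ba$ is diagonalizable, then $\bh=0$ and $\bw=I$.

List the joint eigenvalues $(\lambda,w)$ of $(\bl,\bh)$ with $\lambda>0$ in decreasing lexicographic order as $(\lambda_1,w_1),\dots,(\lambda_k,w_k)$. Let $E_j$ be the joint eigenspaces and $d_j=\dim E_j$. We fix a Lebesgue measure on each $E_j$ and use product measures on their sums. The space $V_i=E_1\oplus\dots\oplus E_i$ is $\ba$-invariant. Let $\Pi_i$ be the projection onto it along the other joint eigenspaces, and put
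\[
\Lambda_i=\sum_{j\le i}d_j\lambda_j,\qquad
\rho_i=\sum_{j<i}d_j\Big(\frac{\lambda_j}{\lambda_i}-1\Big),\qquad
\kappa_i=\sum_{j<i}d_j\Big(w_j-w_i\frac{\lambda_j}{\lambda_i}\Big).
\]
Let $T_i=T_i(\eps)\sim\ell/\lambda_i$ be the largest solution of $\eps e^{\lambda_iT}T^{w_i}=1$.

\subsection{Manifolds and measures}
For $\lambda>0$, let $\pi_\lambda$ be the spectral projection for the eigenvalues with real part $\lambda$, and let $M(\lambda)=M_\gamma$ for $\gamma$ slightly below $\lambda$. Put
\begin{equation}\label{eq:Theta}
\Theta^\lambda(x)=\lim_{t\to\infty}e^{t\ba}\pi_\lambda S_{-t}x,\qquad x\in M(\lambda).
\end{equation}
Define $M^0=\{0\}$ and $M^i=\{x\in M(\lambda_i):\Theta^{\lambda_i}(x)\in V_i\}$, so that $M^k=M^u$. Let $\Theta_i$ be the $E_i$-component of $\Theta^{\lambda_i}$, and let $N^i=\psi(M^i\setminus\{0\})$.

\begin{Lemma}\label{lem:objects}
\begin{enumerate}
\item The limit \eqref{eq:Theta} exists. The set $M^i$ is an invariant immersed $C^1$ manifold tangent to $V_i$ at $0$, and $M^{i-1}=\{x\in M^i:\Theta_i(x)=0\}$.
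\item There is a measure $\nu_i$ on $M^i$, with a continuous positive density, such that $\nu_i(B)=\lim_{t\to\infty}e^{\Lambda_it}\,\mathrm{Leb}(\Pi_iS_{-t}B)$ for compact $B\subset M^i$.
\item There are invertible matrices $P(t)=I+O(e^{-ct})$, with $c>0$, such that $DS_t(x_0)=P(t)e^{t\ba}P(0)^{-1}$. If $x_0=0$, we take $P\equiv I$.
\item Let $\Sigma(t)=e^{-t\ba}P(t)^{-1}\sigma(S_tx_0)$. For some integer $j_0\ge1$, the Gaussian vector $\int_0^{j_0}\pi^u\Sigma\,dW$ is nondegenerate in $F^u$.
\end{enumerate}
\end{Lemma}

The set $N^i$ is a compact $C^1$ manifold, and $(z,s)\mapsto S_sz$ identifies $N^i\times\R$ with $M^i\setminus\{0\}$. Since $\nu_i(S_tB)=e^{\Lambda_it}\nu_i(B)$, in these coordinates
\begin{equation}\label{eq:omega}
\nu_i=\omega_i(dz)\,e^{\Lambda_is}ds,
\end{equation}
where $\omega_i$ is a measure with a continuous positive density with respect to the volume on $N^i$. With $\xi_0$ independent of $W$, put
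\[
\Zc=\pi^uP(0)^{-1}\xi_0+\int_0^\infty\pi^u\Sigma(t)\,dW_t .
\]
The density $p_i$ of $\Pi_i\bw\Zc$ is positive and continuous, and it decays faster than any power. Define a measure on $N^i\times\R$ by
\[
\mm^i_\eps(dz,ds)=p_i\big(e^{-T_i\br}e^{-s(\bl+\br)}\Theta_i(z)\big)\,e^{-\Lambda_is}\,\omega_i(dz)\,ds .
\]
Following \cite{BC21a}, we say that a Borel set $A\subset\partial\DD$ has \emph{index} $i$ if $i$ is the least integer with $\overline A\cap N^i\ne\emptyset$. Such a set is \emph{$N$-regular} if $\omega_i(\partial A)=0$, the boundary being taken in $\partial\DD$.

\subsection{Results}

\begin{Th}\label{thm:main}
Assume (A1)--(A4). If $A$ is $N$-regular of index $i$, then for every bounded continuous $f:\partial\DD\times\R\to\R$,
\begin{equation}\label{eq:main}
\EE\big[f(X_\tau,\tau-T_i);\,X_\tau\in A\big]=\eps^{\rho_i}\,T_i^{-\kappa_i}\Big(\int_{A\times\R}f\,d\mm^i_\eps+o(1)\Big).
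\end{equation}
If $\overline A\cap N^k=\emptyset$, then $\PP\{X_\tau\in A\}=O(\eps^\infty)$.
\end{Th}

\begin{Rem}
Let $\mu^i_\eps(A)=\mm^i_\eps(A\times\R)$. On $\overline A\cap N^i$, the function $|\Theta_i|$ is bounded away from $0$. So if $\omega_i(A)>0$, then $\mu^i_\eps(A)$ stays between two positive constants, and \eqref{eq:main} gives the conditional law of $(X_\tau,\tau-T_i)$. If $\br=0$ on $E_i$, then $\mm^i_\eps$ does not depend on $\eps$, and
\[
\mu^i_\eps(dz)=\frac{\omega_i(dz)}{\lambda_i|\Theta_i(z)|^{\Lambda_i/\lambda_i}}\int_0^\infty y^{\Lambda_i/\lambda_i-1}\,p_i\Big(y\frac{\Theta_i(z)}{|\Theta_i(z)|}\Big)dy .
\]
In the setting of \cite{BC21a}, we also have $d_j=1$ and $\kappa_i=0$, and we recover both main theorems of that paper. In general the dependence on $\eps$ cannot be removed. For a linear focus in a disc, $\mu^1_\eps$ is a fixed measure rotated through an angle proportional to $T_1$.
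\end{Rem}

\begin{Th}\label{thm:time}
Assume (A1)--(A4). Let $\lambda\in(0,\lambda_1)$ be regular, and let $i$ be the last index with $\lambda_i>\lambda$. If $s\in\R$ and $A\subset\partial\DD$ is a Borel set with $\omega_i(\partial A)=0$, then
\[
\PP\{X_\tau\in A,\ \tau>\ell/\lambda+s\}=\eps^{\Lambda_i/\lambda-\dim V_i}\big(\Lambda_i^{-1}e^{-\Lambda_is}p_i(0)\,\omega_i(A)+o(1)\big).
\]
\end{Th}

Take $A=\partial\DD$ and use Proposition~\ref{prop:rough} below to discard $\{\tau=\infty\}$. By monotonicity in $\lambda$, we get
\[
\frac{\log\PP\{\tau>\ell/\lambda\}}{\log\eps}\to\sum_jd_j\Big(\frac{\lambda_j}{\lambda}-1\Big)_+\qquad\text{for all }\lambda\in(0,\lambda_1).
\]
This is the conjecture of \cite{Mik95}, as quoted in \cite{BC21b}.

\begin{Th}\label{thm:density}
In addition to (A1)--(A4), suppose that:
\begin{itemize}
\item all eigenvalues of $\ba$ have positive real parts, and $\overline\DD\subset M^u$;
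\item $\partial\DD$ is $C^3$, with outer normal $\hat n$, and $\langle b,\hat n\rangle>0$ on $\partial\DD$;
\item $b\in C^2$, $\sigma\in C^3$, and $\sigma\sigma^\top$ is positive definite on $\overline\DD$;
\item $X_0=\eps\xi_0$ with $\xi_0$ bounded.
\end{itemize}
Let $p$ be the density of $\Zc$, and put
\[
u_\eps(x)=\int_0^\infty q_t(x)\,dt,\qquad q_t(x)=\eps^{-d}p(\eps^{-1}S_{-t}x)\det DS_{-t}(x).
\]
Then the density of $X_\tau$ with respect to surface measure is $(1+o(1))\langle b,\hat n\rangle u_\eps$, uniformly on $\partial\DD$. Consequently, uniformly over all Borel sets $A\subset\partial\DD$,
\[
\PP\{X_\tau\in A\}=(1+o(1))\,\PP\{\eps\Zc\in\DD,\ \psi(\eps\Zc)\in A\}.
\]
\end{Th}

In particular, $A$ may be irregular, may depend on $\eps$, or may have $\omega_i(A)=0$, a case in which \eqref{eq:BC} and \eqref{eq:main} give only upper bounds.

The plan is as follows. In Section~\ref{sec:proof}, Theorems~\ref{thm:main} and~\ref{thm:time} are derived from a comparison of $X$ with the deterministic flow on $M(\lambda)$. The geometric lemmas are proved in Section~\ref{sec:geom}, the comparison in Section~\ref{sec:local}, and Theorem~\ref{thm:density} in Section~\ref{sec:borel}.

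\section{Proof of the main results}\label{sec:proof}

Fix $\lambda\in(0,\lambda_1]$, and choose $\gamma<\lambda$ such that all points of $[\gamma,\lambda)$ are regular and
\begin{equation}\label{eq:gamma}
(1+\alpha/4)\gamma>\lambda .
\end{equation}
Write $F=F_\gamma$, $M=M_\gamma$, $\Theta=\Theta^\lambda$, $m=\dim F$, $\Lambda=\operatorname{tr}\ba|_F$ and $\rho=\Lambda/\lambda-m$. Split $F=F_+\oplus F_0$ according to real parts $>\lambda$ and $=\lambda$; either summand may be trivial. The spectral projections are denoted by $\pi_F,\pi_+,\pi_0$. The manifold $M$ is one of the $M^j$, and we write $\nu$ for its measure $\nu_j$. Let $M_+=\{\Theta=0\}$ and $N_+=\psi(M_+\setminus\{0\})$.

Let $p$ be the density of $\pi_F\Zc$, and let $p^\eps$ be the same density with $\xi_\eps$ in place of $\xi_0$. The functions $p^\eps$ are uniformly Lipschitz, converge to $p$ locally uniformly, and satisfy $p^\eps(y)\le C_q(1+|y|)^{-q}$ for every $q$.

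\begin{Lemma}\label{lem:chart}
We have $\Theta\circ S_t=e^{t\ba}\Theta$, and $M_+=M_{\gamma'}$ for $\gamma'$ slightly above $\lambda$. For some $c>0$, uniformly for $x$ near $0$ in $M$,
\begin{equation}\label{eq:backward}
\pi_FS_{-t}x=e^{-t\ba}\Theta(x)+O(e^{-(\lambda+c)t}).
\end{equation}
The map $x\mapsto(\pi_+x,\Theta(x))$ is a $C^1$ chart of $M$ near $0$. If $\lambda_i=\lambda$, then in this chart $M^i$ is a piece of $V_i$, and the density of $\nu_i$ is the restriction of the density of $\nu$.
\end{Lemma}

\begin{Prop}\label{prop:compare}
There are constants $\delta\in(0,1/10)$ and $c>0$, and a Lipschitz function $\chi\ge0$ on $M\setminus\{0\}$, compactly supported in the above chart and with $\sum_{n\in\mathbb Z}\chi\circ S_n=1$, such that the following holds. Let $T\sim\ell/\lambda$. Let $f$ be bounded and Lipschitz, and let it vanish on $U\times(-\infty,s_0]$ for some neighborhood $U$ of $N_+$ and some $s_0$. Then, with $n_\pm=\lfloor(1\pm3\delta)\ell/\lambda\rfloor$,
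\[
\EE f(X_\tau,\tau-T)=\sum_{n=n_-}^{n_+}I_n+O(\eps^{\rho+c}),
\]
where
\[
I_n=\eps^{-m}e^{-\Lambda n}\int_M\chi(x)\,f\big(\psi(x),n-T+t(x)\big)\,p^\eps\big(\eps^{-1}e^{-n\ba}\Theta(x)\big)\,\nu(dx).
\]
\end{Prop}

\begin{Prop}\label{prop:rough}
For every $q$ there is $K$ such that, for every neighborhood $U$ of $N^k$, we have $\PP\{\tau>K\ell\text{ or }X_\tau\notin U\}=O(\eps^q)$.
\end{Prop}

These propositions are proved in Section~\ref{sec:local}. We will use the following consequence of \eqref{eq:omega} and $\sum_n\chi\circ S_n=1$. If $M^i\subset M$ and $\Phi$ makes the right side absolutely convergent, then
\begin{equation}\label{eq:unfold}
\sum_{n\in\mathbb Z}e^{-\Lambda_i(n-T)}\!\int_{M^i}\chi\,\Phi\big(\psi,n-T+t(\cdot)\big)\,d\nu_i=\int_{N^i}\int_\R\Phi(z,s)e^{-\Lambda_is}ds\,\omega_i(dz).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last claim follows from Proposition~\ref{prop:rough}. For \eqref{eq:main}, take $\lambda=\lambda_i$ and $T=T_i$, so that $\rho=\rho_i$. First let $f$ be bounded and Lipschitz and vanish on $U\times\R$, where $U$ is a neighborhood of $N^{i-1}\supset N_+$. We compute $I_n$, writing $s=n-T$.

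\smallskip
Step 1. We factor $e^{t\bn}$. Identifying $e_q$ with the monomial $x^{l-q}y^q$ on each chain gives a representation of $SL_2(\R)$ on $\R^d$ that commutes with $\bl$ and $\br$. Apply it to the identity
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\1/t&1\end{pmatrix}\begin{pmatrix}t&0\\0&1/t\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\1/t&1\end{pmatrix}.
\]
We obtain $e^{t\bn}=\bq_t\,t^{\bh}\,\bw\,\bq_t$, where $\bq_t=I+O(1/t)$. Both $\bq_t$ and $\bw$ preserve each eigenspace of $\bl$ and have determinant $1$ on it. Hence, on $F_0$,
\[
\eps^{-1}e^{-n\ba}=e^{-n\br}\bq_n^{-1}\bw^{-1}\bd_n^{-1}\bq_n^{-1},\qquad \bd_n=\eps e^{\lambda n}n^{\bh}.
\]
On $E_j\subset F_0$, the operator $\bd_n$ is the scalar $e^{\lambda s}n^{w_j}T^{-w_i}$.

\smallskip
Step 2. We change variables. Let $E'$ be the sum of the $E_j\subset F_0$ with $j>i$, so that $F=V_i\oplus E'$. In the chart $(a,\vartheta)\in F_+\times F_0$ of Lemma~\ref{lem:chart}, substitute
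\[
\vartheta=\bq_n(\vartheta'+\bd_n\varsigma),\qquad \vartheta'\in V_i\cap F_0,\quad\varsigma\in E'.
\]
The variables $a,\vartheta'$ stay in a bounded set. The argument of $p^\eps$ becomes
\begin{equation}\label{eq:arg}
e^{-n\br}\bq_n^{-1}\bw^{-1}(\bd_n^{-1}\vartheta'+\varsigma).
\end{equation}
Since $\bh$ has zero trace on $F$, the factor in front of the integral becomes
\[
\eps^{-m}e^{-\Lambda n}\det\bd_n|_{E'}=\prod_{j\le i}(\eps e^{\lambda_jn}n^{w_j})^{-d_j}=\eps^{\rho_i}T^{-\kappa_i}e^{-\Lambda_is}(T/n)^{\sum_{j\le i}d_jw_j}.
\]

\smallskip
Step 3. We bound the tails. Where the integrand is nonzero, $x$ lies in a fixed compact subset of $M\setminus M^{i-1}$. So the $(E_i\oplus E')$-component of $\vartheta$ is bounded away from $0$, and the same holds for $\bq_n^{-1}\vartheta$ when $\eps$ is small. On that subspace, $\bd_n^{-1}$ expands by at least $ce^{-\lambda s}$, because $n\asymp T$. Thus \eqref{eq:arg} has norm at least $c(e^{-\lambda s}+|\varsigma|)$, and for every $q$,
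\[
|I_n|\le C_q\,\eps^{\rho_i}T^{-\kappa_i}e^{-\Lambda_is}(1+e^{-\lambda s})^{-q}.
\]
For large $q$, this is summable over $s\in\mathbb Z-T$, with uniformly small tails.

\smallskip
Step 4. We pass to the limit for bounded $s$. Here $\bd_n\varsigma\to0$, and $\bd_n^{-1}\vartheta'$ differs by $o(1)$ from $e^{-\lambda s}$ times the $E_i$-component of $\vartheta'$. The operator $e^{-n\br}$ commutes with $\bw$ and preserves $E'$ and its volume. Moreover, $\int_{E'}p(\bw^{-1}(y+\varsigma))d\varsigma=p_i(y)$ for $y\in V_i$. Dominated convergence and Lemma~\ref{lem:chart} give, uniformly for bounded $s$,
\[
\frac{I_n}{\eps^{\rho_i}T^{-\kappa_i}}=e^{-\Lambda_is}\int_{M^i}\chi\,f\big(\psi,s+t(\cdot)\big)\,p_i\big(e^{-T\br}e^{-s(\bl+\br)}\Theta_i\big)\,d\nu_i+o(1).
\]
The main term here satisfies a tail bound like that of Step 3. On $M^i$ we have $\Theta_i\circ S_t=e^{t(\bl+\br)}\Theta_i$. Summing over $n$ and using \eqref{eq:unfold}, we obtain
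\begin{equation}\label{eq:lip}
\eps^{-\rho_i}T^{\kappa_i}\,\EE f(X_\tau,\tau-T)=\int f\,d\mm^i_\eps+o(1).
\end{equation}

\smallskip
Finally, every sequence $\eps\to0$ has a subsequence along which $e^{-T\br}$ converges. Fix a Lipschitz cutoff on $\partial\DD$ that equals $1$ near $\overline A$ and $0$ near $N^{i-1}$. By \eqref{eq:lip}, after multiplication by this cutoff, the normalized law of $(X_\tau,\tau-T)$ and the measure $\mm^i_\eps$ have the same finite weak limit along the subsequence. The limit is absolutely continuous with respect to $\omega_i(dz)\,ds$, so $A\times\R$ is a continuity set. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Now $F=V_i$, $\Theta=0$ and $p(0)=p_i(0)$. Take $T=\ell/\lambda$ and $U=\partial\DD$. For bounded Lipschitz $f$ vanishing for $s\le s_0$, Proposition~\ref{prop:compare} and \eqref{eq:unfold} give
\[
\eps^{-\rho}\,\EE f(X_\tau,\tau-T)\to p_i(0)\iint f(z,s)e^{-\Lambda_is}ds\,\omega_i(dz).
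\]
We conclude by weak convergence, as above.
\end{proof}

\section{Invariant manifolds and volumes}\label{sec:geom}

We prove Lemmas~\ref{lem:objects} and~\ref{lem:chart}, keeping the notation of Section~\ref{sec:proof}.

\subsection{The manifolds}
For small $u\in F$, put $z_t(u)=S_{-t}\iota(u)$. In the coordinate $u$, the map $S_{-1}$ has derivative $e^{-\ba}|_F$ at $0$. Therefore $|z_t|+\|D_uz_t\|\le Ce^{-\gamma t}$. With $\tilde b(x)=b(x)-\ba x$,
\[
e^{t\ba}z_t=z_0-\int_0^te^{s\ba}\tilde b(z_s)\,ds .
\]
Both $\tilde b(z_s)$ and its derivative in $u$ are $O(e^{-(1+\alpha)\gamma s})$, and $(1+\alpha)\gamma>\lambda$. Applying $\pi_0$, we see that the limit \eqref{eq:Theta} is reached exponentially fast in $C^1$, and that $D(\Theta\circ\iota)(0)=\pi_0$. Applying $e^{-t\ba}\pi_+$, we get $\pi_+z_t=O(e^{-(\lambda+c)t})$. This proves \eqref{eq:backward} and the claim about the chart.

The relation $\Theta\circ S_t=e^{t\ba}\Theta$ is immediate from \eqref{eq:Theta}. Since $|z_t|\le C|\pi_Fz_t|$, formula \eqref{eq:backward} identifies $\{\Theta=0\}$ with $M_{\gamma'}$. Part (1) of Lemma~\ref{lem:objects} follows.

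\subsection{The measures}
For a matrix $\bm$ and a linear map $L:F\to G_\gamma$, let
\[
\mathcal D(\bm,L)=\det\big(\pi_F\bm(I+L)|_F\big).
\]
Note that $\mathcal D(e^\ba,L)=e^\Lambda$ for every $L$. By the chain rule,
\begin{equation}\label{eq:J}
\det D_u(\pi_Fz_n)=\prod_{l=1}^n\mathcal D\big(DS_1(z_l),DH(\pi_Fz_l)\big)^{-1}=e^{-\Lambda n}J(u)\big(1+O(e^{-cn})\big).
\end{equation}
Indeed, $DS_1(z_l)=e^\ba+O(e^{-\alpha\gamma l})$, so the normalized product converges uniformly to a continuous positive function $J$ with $J(0)=1$. Since $z_n\to0$, the same limit is obtained along real times. Hence $\nu=\iota_*(J\,du)$ satisfies $\nu(S_{-t}B)=e^{-\Lambda t}\nu(B)$, and this relation extends $\nu$ to all of $M$.

If $\lambda_i=\lambda$, define $\nu_i$ near $0$ by restricting to $V_i$ the density of $\nu$ in the chart $(\pi_+,\Theta)$. In this chart, the derivative of $S_t$ at a point of $V_i$ preserves $V_i$. It acts on $F/V_i$ as $e^{t\ba}$, with determinant $e^{(\Lambda-\Lambda_i)t}$. Thus $\nu_i(S_{-t}B)=e^{-\Lambda_it}\nu_i(B)$, and $\nu_i$ extends to $M^i$. The density of $(\Pi_i)_*\nu_i$ tends to $1$ at the origin, which gives the formula in part (2). This also completes the proof of Lemma~\ref{lem:chart}.

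\subsection{The linearization along the stable orbit}
Part (3) is a form of Levinson's theorem. The matrix $\ba_t=Db(S_tx_0)-\ba$ is $O(e^{-ct})$. Decreasing $c$, we may assume that $-c$ is not the real part of an eigenvalue of $Q\mapsto[\ba,Q]$. Consider the equation
\[
\dot Q-[\ba,Q]=\ba_t(I+Q)
\]
on $[t_0,\infty)$, with the norm $\sup_te^{ct}\|Q(t)\|$. The operator on the left has a right inverse bounded uniformly in $t_0$: use variation of constants from $t_0$ for real parts below $-c$, and from $\infty$ for the rest. For large $t_0$, the contraction principle gives a solution. Then $(I+Q(t))e^{t\ba}$ is a fundamental solution of the equation linearized along $S_tx_0$. Extend it to $t\ge0$ and put $P=I+Q$.

For part (4), suppose that a nonzero functional $v$ on $F^u$ satisfies $v\pi^u\Sigma(t)=0$ for all $t$. Let $v_\infty$ be a limit point of $ve^{-t\ba}/|ve^{-t\ba}|$ as $t\to\infty$. Then $v_\infty e^{-s\ba}\pi^u\sigma(0)=0$ for all $s\ge0$, contradicting (A2). So the covariance is positive definite on $[0,\infty)$, and hence on some $[0,j_0]$.

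\section{Exit from a small neighborhood}\label{sec:local}

Let $\beta=\alpha/2$ and $0<\delta\le\beta/10$. The positive constants $c$ may decrease from line to line but do not depend on $\delta$. Lemmas~\ref{lem:shadow} and~\ref{lem:follow} hold for every such $\delta$. After them, $\delta$ is taken sufficiently small, and $\eps$ is always taken small last.

\subsection{Random maps}
We use the following result \cite[Section~4.6]{Kun90}. Suppose that the coefficients of an It\^o equation are bounded and have bounded $\alpha$-H\"older spatial derivatives, uniformly in time. Then the solution has a version that is $C^{1,\beta}$ in the initial point, and its derivative solves the linearized equation. The $C^{1,\beta}$ norm on a compact set, maximized over a bounded time interval, has finite moments of all orders. Parameters in a compact set are covered by treating them as additional coordinates that do not move.

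Let $\varphi_{j,s}(x,e)$, $s\in[0,1]$, be the solution of \eqref{eq:SDE} at time $j+s$, started from $x$ at time $j$, with $\eps$ replaced by $e\in[0,1]$. It equals $x$ outside a fixed ball. The variables
\[
\Xi_j=\sup_{s\le1}\|\varphi_{j,s}-x\|_{C^{1,\beta}(\R^d\times[0,1])}
\]
are identically distributed and have all moments. Let $\Omega_\eps$ be the event that $|\xi_\eps|$ and all $\Xi_j$, $j\le\ell^2$, are at most $\eps^{-\delta}$. Then $\PP(\Omega_\eps^c)=O(\eps^\infty)$. All pathwise statements below are made on $\Omega_\eps$ and for times below $\ell^2$. In particular,
\begin{equation}\label{eq:flow}
|\varphi_{j,s}(x,\eps)-S_sx|\le C\eps^{1-\delta},\qquad \|D_x\varphi_{j,s}(x,\eps)-DS_s(x)\|\le C\eps^{\beta/2}.
\end{equation}

Put $Y_j=P(j)^{-1}(X_j-S_jx_0)$. Then $|Y_{j_0}|\le C\eps^{1-\delta}$, and
\[
Y_{j+1}=e^\ba Y_j+R_j(Y_j)+Q_j(Y_j).
\]
Here $e^\ba y+R_j(y)=P(j+1)^{-1}\big(S_1(S_jx_0+P(j)y)-S_{j+1}x_0\big)$ is the noiseless step, and $Q_j$ is the effect of the noise. Let $R=S_1-e^\ba$. By Lemma~\ref{lem:objects}(3), the maps $R_j$ and $R$ vanish at $0$ together with their derivatives. On the unit ball, these derivatives are uniformly $\beta$-H\"older and differ by $O(e^{-cj})$. Hence
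\begin{equation}\label{eq:R}
|R_j(y)-R(y)|\le C|y|\min(|y|^\beta,e^{-cj}).
\end{equation}
Taylor's formula in $(x,e)$ at $(S_jx_0,0)$ gives, for $|y|\le1$,
\begin{equation}\label{eq:Q}
|Q_j(y)|\le C\eps^{1-\delta},\qquad\|DQ_j(y)\|\le C\eps^{\beta/2},\qquad |Q_j(y)-\eps\zeta_j|\le C\eps^{1-\delta}(|y|+\eps)^\beta,
\end{equation}
where $\zeta_j=e^{(j+1)\ba}\int_j^{j+1}\Sigma\,dW$.

\subsection{Following the invariant manifold}
In this subsection and the next, $\gamma$ is any regular number, $F=F_\gamma$ and $G=G_\gamma$. Choose norms on $F$ and $G$ and a number $\gamma_1>\gamma$ with
\[
\|e^{-\ba}|_F\|<e^{-\gamma_1},\qquad\|e^\ba|_G\|<e^\gamma,
\]
and put $|y|=\max(|\pi_Fy|,|\pi_Gy|)$. Fix $K_0\ge1$; its value is specified after \eqref{eq:disc}. Then fix a small $\eta>0$, and then a small $r>0$.

Multiply $R_j+Q_j$ by a smooth cutoff that equals $1$ on $\{|y|\le r\}$, vanishes for $|y|\ge2r$, and has gradient $O(1/r)$. Call the resulting step map $\Psi_j$. For small $r$ and $\eps$, the following hold:
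\begin{itemize}
\item $\|D\Psi_j-e^\ba\|\le\eta$ everywhere, and $\|DR(y)\|\le\eta$ for $|y|\le r$;
\item for $|u|\le r$, we have $\|DH(u)\|\le1$ and $|z_l(u)|\le e^{-\gamma_1l}|u|$, $l\in\mathbb N$;
\item if $|Y_j|\le r$, then $X_t\in\DD$ for $t\in[j,j+1]$.
\end{itemize}
Define $\tilde Y_{j_0}=Y_{j_0}$, $\tilde Y_{j+1}=\Psi_j(\tilde Y_j)$, and $U_j=\pi_F\tilde Y_j$.

\begin{Lemma}\label{lem:shadow}
Let $y_{j+1}=\Psi_j(y_j)$ for $j_0\le j<n$. Suppose that $u=\pi_Fy_n$ satisfies $|u|\le r$, and that $|\pi_Gy_{j_0}|\le K_0|\pi_Fy_{j_0}|+C\eps^{1-\delta}$. Then
\[
|y_j-z_{n-j}(u)|\le Ce^{-\gamma(n-j)}\big(\eps^{1-\delta}e^{\gamma n}+e^{-cn}\big),\qquad j_0\le j\le n.
\]
\end{Lemma}

\begin{proof}
Let $\bar y_j=z_{n-j}(u)$ and $\Delta_j=y_j-\bar y_j$. By \eqref{eq:R} and \eqref{eq:Q}, we have $\Delta_{j+1}=e^\ba\Delta_j+g_j$ with
\[
|g_j|\le\eta|\Delta_j|+C\eps^{1-\delta}+Ce^{-cj}e^{-\gamma_1(n-j)}.
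\]
The boundary conditions are
\[
\pi_F\Delta_n=0,\qquad|\pi_G\Delta_{j_0}|\le K_0|\pi_F\Delta_{j_0}|+C(\eps^{1-\delta}+e^{-\gamma_1n}).
\]
Use the norm $\|\Delta\|=\max_je^{\gamma(n-j)}|\Delta_j|$, and let $\mathsf e=\eps^{1-\delta}e^{\gamma n}+e^{-cn}$ with $c$ small. Then $\|g\|\le\eta\|\Delta\|+C\mathsf e$. Solve for $\pi_F\Delta$ backward from $n$ and for $\pi_G\Delta$ forward from $j_0$. The geometric series converge by the choice of norms, so
\[
\|\pi_F\Delta\|\le C'\|g\|,\qquad\|\pi_G\Delta\|\le K_0\|\pi_F\Delta\|+C'\|g\|+C\mathsf e,
\]
with $C'$ independent of $\eta$. For small $\eta$, this gives $\|\Delta\|\le C\mathsf e$.
\end{proof}

Fix $r'\in(0,r/4)$ so small that $|\Psi_j(y)|\le r/2$ whenever $|y|\le2r'$. Let $n_*=\min\{j\ge j_0:|U_j|>r'\}$.

\begin{Lemma}\label{lem:follow}
Let $j_0\le n\le(1-2\delta)\ell/\gamma$, and put $\mathsf e_n=\eps^{1-\delta}e^{\gamma n}+\eps^c=o(1)$. Then $\tau>n\wedge n_*$. If $n_*\le n$, then $|U_j|>r'$ for $n_*\le j\le n$, and the point $x_*=\iota(U_{n_*})$ satisfies $r'<|x_*|\le r/2$ and
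\[
|X_\tau-\psi(x_*)|+|\tau-n_*-t(x_*)|+\max_{j_0\le j\le n_*}|U_j-\pi_FS_{j-n_*}x_*|\le C\mathsf e_n .
\]
In particular, $\tau\le n$ implies that $X_\tau$ is within $o(1)$ of $\psi(M_\gamma\setminus\{0\})$, and it is impossible if $F=\{0\}$.
\end{Lemma}

\begin{proof}
For $j\le c\ell$, we have $|\tilde Y_j|\le C^j\eps^{1-\delta}\le\eps^{1/2}$. For $c\ell\le j\le n$ with $|U_j|\le r$, Lemma~\ref{lem:shadow} gives
\[
\tilde Y_{j-l}=z_l(U_j)+O(\mathsf e_n),\qquad 0\le l\le j-j_0.
\]
Hence $|U_j|\le r'$ implies both $|U_{j-1}|\le r'$ and $|\tilde Y_j|\le2r'$. So $Y_j=\tilde Y_j$ and $|Y_j|\le r/2$ for $j\le n\wedge n_*$, and $\tau>n\wedge n_*$.

If $n_*\le n$, then $n_*\ge c\ell$, and so $X_{n_*}=x_*+O(\mathsf e_n)$. The point $x_*$ lies in a fixed compact subset of $M_\gamma\setminus\{0\}$. By \eqref{eq:flow}, on any bounded time interval after $n_*$, the path stays within $O(\mathsf e_n)$ of the orbit of $x_*$. The transversality in (A3) completes the proof.
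\end{proof}

\subsection{The density of $U_n$}
Let $F\ne\{0\}$. The objects $m,\Lambda,J,p^\eps$ depend only on $F$.

\begin{Lemma}\label{lem:density}
Fix $c_1\in(0,1)$, and let $c_1\ell\le n\le(1-c_1)\ell/\gamma$. There are functions $0\le\varpi_n\le C$ such that, uniformly in $n$ and in Borel functions $|h|\le1$ supported in $\{|u|\le r/2\}$,
\[
\EE h(U_n)=\eps^{-m}e^{-\Lambda n}\int h(u)\varpi_n(u)\,du+O(\eps^\infty).
\]
Moreover,
\begin{equation}\label{eq:LLT}
\varpi_n(u)=J(u)\,p^\eps\big(\eps^{-1}\pi_Fz_n(u)\big)+O(\eps^c)
\end{equation}
uniformly, in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda,\gamma$ are as in Section~\ref{sec:proof}, and $n_-\le n\le n_+$;
\item[(b)] $G=\{0\}$ and $x_0=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Step 1. We vary the noise. Let $Z=\int_0^{j_0}\pi_F\Sigma\,dW$, with covariance $\mathcal C$ and density $g$. For $\theta\in F$, put
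\[
W^\theta_t=W_t+\int_0^{t\wedge j_0}v(s)\theta\,ds,\qquad v=(\pi_F\Sigma)^\top\mathcal C^{-1}.
\]
This shift turns $Z$ into $Z+\theta$ and does not change the maps $\Psi_j$, $j\ge j_0$. Its Cameron--Martin density is $g(Z-\theta)/g(Z)$. Marking shifted objects by $\theta$, we get
\begin{equation}\label{eq:CM}
\EE\big[h(U_n^\theta)\,g(Z+\theta)\big]=\EE\big[h(U_n)\,g(Z-\theta)\big].
\end{equation}

On $[0,j_0]$, the shifted process solves \eqref{eq:SDE} with the additional drift $\sigma(X_t)v(t)\eps\theta$. Its value at $j_0$ is a $C^{1,\beta}$ function of $(X_0,\eps,\eps\theta)$. We add to $\Omega_\eps$ the requirement that $|Z|$ and the norm of this function on the unit ball around $(x_0,0,0)$ be at most $\eps^{-\delta}$. The complement of $\Omega_\eps$ still has probability $O(\eps^\infty)$. For $|\theta|\le4\eps^{-\delta}$, Taylor's formula gives
\begin{equation}\label{eq:disc}
Y^\theta_{j_0}=\eps e^{j_0\ba}\Big(P(0)^{-1}\xi_\eps+\int_0^{j_0}\Sigma\,dW+\mathbf B\theta\Big)+\mathcal E(\theta),\qquad|\mathcal E|+\|D\mathcal E\|\le C\eps^{1+\beta/2},
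\end{equation}
where $\mathbf B=\int_0^{j_0}\Sigma v\,dt$ satisfies $\pi_F\mathbf B=I$. We take $K_0=1+2\|\pi_Ge^{j_0\ba}\mathbf Be^{-j_0\ba}|_F\|$.

Multiply $\mathcal E$ by a cutoff equal to $1$ for $|\theta|\le2\eps^{-\delta}$, and use \eqref{eq:disc} to redefine $Y^\theta_{j_0}$, and hence $U^\theta_n$, for all $\theta\in F$. The points $Y_{j_0}^\theta$ then form a graph over $F$ with slope at most $K_0$, passing through $Y_{j_0}$. Integrate \eqref{eq:CM} over $|\theta|\le2\eps^{-\delta}$. Since $\int g=1$ and $g$ has Gaussian tails,
\begin{equation}\label{eq:strat}
\EE h(U_n)=\EE\,\mathbf 1_{\Omega_\eps}\int_Fh(U_n^\theta)\,g(Z+\theta)\,d\theta+O(\eps^\infty).
\end{equation}

\smallskip
Step 2. We compute the Jacobian. A matrix $\bm$ transforms the graph of $L:F\to G$ into the graph of
\[
\mathcal T(\bm,L)=\pi_G\bm(I+L)\big[\pi_F\bm(I+L)\big]^{-1}.
\]
The map $\mathcal T(e^\ba,L)=e^\ba Le^{-\ba}$ is a strict linear contraction. So, for small $\eta$ and $\|\bm-e^\ba\|\le\eta$, the map $\mathcal T(\bm,\cdot)$ is a uniform contraction of $\{\|L\|\le K_0\}$ into itself, and it is Lipschitz in $\bm$.

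Consequently, each $\Psi_j$ maps a graph of slope at most $K_0$ onto another such graph. The induced map of $F$ is a small Lipschitz perturbation of $e^\ba$, hence a diffeomorphism. Thus $\theta\mapsto U^\theta_n$ is a diffeomorphism of $F$, and we denote its inverse by $\theta_n$.

Fix $|u|\le r/2$. Let $y_j=\tilde Y_j^{\theta_n(u)}$ and $\bar y_j=z_{n-j}(u)$, and put $\varrho_j=e^{-\gamma(n-j)}$. By Lemma~\ref{lem:shadow},
\begin{equation}\label{eq:close}
|y_j-\bar y_j|\le\eps^c\varrho_j,\qquad|y_j|,|\bar y_j|\le r\varrho_j .
\end{equation}
In particular, the cutoff in $\Psi_j$ is inactive at $y_j$. Let $L_j$ be the slope of the $j$-th graph at $y_j$, and let $\bar L_j=DH(\pi_F\bar y_j)$. We claim that for all $j$,
\[
\mathcal D(D\Psi_j(y_j),L_j)=\mathcal D(DS_1(\bar y_j),\bar L_j)\,(1+O(\eps^c)).
\]
For $j\le n/2$, both matrices are $e^\ba+O(\eps^c)$, so both determinants are $e^\Lambda(1+O(\eps^c))$. For $j\ge n/4$, the two matrices differ by $O(\eps^c)$. The contraction property of $\mathcal T$ then gives $\|L_j-\bar L_j\|\le\eps^c$ for $j\ge n/2$, which proves the claim.

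Multiplying over $j$ and using \eqref{eq:J} and \eqref{eq:disc}, we obtain
\[
|\det D\theta_n(u)|=\eps^{-m}e^{-\Lambda n}J(u)(1+O(\eps^c)).
\]
A change of variables in \eqref{eq:strat} proves the first assertion, with
\begin{equation}\label{eq:varpi}
\varpi_n(u)=J(u)\,\EE\,\mathbf 1_{\Omega_\eps}g(Z+\theta_n(u))+O(\eps^c).
\end{equation}

\smallskip
Step 3. We locate $\theta_n(u)$. Since $\pi_Fy_n=\pi_F\bar y_n$,
\begin{equation}\label{eq:locate}
e^{-j_0\ba}\pi_F(y_{j_0}-\bar y_{j_0})=-\sum_{j=j_0}^{n-1}e^{-(j+1)\ba}\pi_F\big[Q_j(y_j)+R_j(y_j)-R(\bar y_j)\big].
\end{equation}
By \eqref{eq:Q} and \eqref{eq:close}, replacing $Q_j(y_j)$ by $\eps\zeta_j$ costs at most
\[
C\eps^{1-\delta}\sum_je^{-\gamma j}(\varrho_j+\eps)^\beta=O(\eps^{1+c}).
\]
We show that the terms $R_j(y_j)-R(\bar y_j)$ also contribute $O(\eps^{1+c})$.

In case (a), note that $\min(\varrho_j^\beta,e^{-cj})\le\eps^{c'}\varrho_j^{\beta/2}$ for some $c'>0$. So \eqref{eq:R}, \eqref{eq:close} and \eqref{eq:gamma} give
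\[
|R_j(y_j)-R(\bar y_j)|\le C\eps^c\varrho_j^{1+\beta/2}\le C\eps^ce^{-\lambda(n-j)}.
\]
Since $\|e^{-j\ba}\pi_F\|\le Cj^de^{-\lambda j}$, the contribution is at most $C\eps^cn^{d+1}e^{-\lambda n}$. This is $O(\eps^{1+c})$, with a smaller $c$, because $e^{-\lambda n}\le C\eps^{1-3\delta}$.

In case (b), we have $R_j=R$, and $\Psi_j^{-1}$ contracts by $e^{-\gamma}$. Induction backward from $n$ gives $|y_j-\bar y_j|\le C\eps^{1-\delta}$. The contribution is therefore at most $C\eps^{1-\delta}\sum_je^{-\gamma j}\varrho_j^\beta=O(\eps^{1+c})$.

Combining \eqref{eq:disc} and \eqref{eq:locate}, we get in both cases
\[
Z+\theta_n(u)=\eps^{-1}e^{-j_0\ba}\pi_F\bar y_{j_0}-\pi_FP(0)^{-1}\xi_\eps-\int_{j_0}^n\pi_F\Sigma\,dW+O(\eps^c).
\]
The function $g$ is bounded and Lipschitz, and $\int_n^\infty\pi_F\Sigma\,dW$ is $O(\eps^c)$ in $L^1$. The two random terms on the right are independent of $Z$. Hence the expectation in \eqref{eq:varpi} equals $p^\eps(\eps^{-1}e^{-j_0\ba}\pi_F\bar y_{j_0})+O(\eps^c)$.

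Finally, $e^{-j_0\ba}\pi_F\bar y_{j_0}=\pi_Fz_n+O(|z_n|^{1+\alpha})$, and $|z_n|=|\pi_Fz_n|\le C\eps^c$. If $|z_n|\le\eps^{1-\alpha/4}$, this correction is $O(\eps^{1+c})$. Otherwise, $p^\eps$ is $O(\eps^\infty)$ at both arguments. This proves \eqref{eq:LLT}.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:compare} and~\ref{prop:rough}}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Take $\gamma<\lambda_k$ and $n=\lfloor\ell/(2\gamma)\rfloor$. By Lemma~\ref{lem:density},
\[
\PP\{|U_n|\le r'\}\le C\eps^{\Lambda_k/(2\gamma)-m}.
\]
On $\Omega_\eps\cap\{|U_n|>r'\}$, Lemma~\ref{lem:follow} gives $\tau\le n+C$ and $\dist(X_\tau,N^k)=o(1)$. It remains to take $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Take $r$ so small that $\iota\{|u|\le r\}$ lies in the chart of Lemma~\ref{lem:chart}. Choose a Lipschitz function $\chi_0\ge0$, compactly supported in $\iota\{0<|u|<r'\}$, that is positive somewhere on every $S_1$-orbit in $M\setminus\{0\}$. Put $\chi=\chi_0/\sum_n\chi_0\circ S_n$ and
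\[
h_n(u)=\chi(\iota u)\,f\big(\psi(\iota u),n-T+t(\iota u)\big).
\]
These functions are uniformly bounded and Lipschitz. For small $\delta$, Lemma~\ref{lem:follow} applies with $n=n_+$ and $\mathsf e_{n_+}\le\eps^c$. Lemma~\ref{lem:density} applies on $[n_-,n_+]$ with $c_1$ independent of $\delta$. We claim that on $\Omega_\eps$,
\begin{equation}\label{eq:pathwise}
\Big|f(X_\tau,\tau-T)-\sum_{n=n_-}^{n_+}h_n(U_n)\Big|\le C\eps^c\Ind{|U_{n_-}|\le r'}+C\ell\,\Ind{|U_{n_+}|\le r'}.
\end{equation}

This is clear if $n_*>n_+$, so let $n_*\le n_+$. By Lemma~\ref{lem:follow}, there is an integer constant $C_1$ such that, for $n\le n_+$, both $\chi(\iota U_n)$ and $\chi(S_{n-n_*}x_*)$ vanish unless $n_*-C_1\le n<n_*$. For such $n$,
\[
h_n(U_n)=\chi(S_{n-n_*}x_*)\,f(X_\tau,\tau-T)+O(\eps^c),
\]
and these weights add up to $1$, since $\chi(S_lx_*)=0$ for all $l\ge0$. This proves \eqref{eq:pathwise} if $n_*>n_-+C_1$.

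Otherwise, $\tau\le n_-+C$. Let $\gamma'=(1+\delta)\lambda$, so that $M_{\gamma'}=M_+$ for small $\delta$. Since $(1-3\delta)(1+\delta)<1-2\delta$, we have $\tau\le\lfloor(1-2\delta)\ell/\gamma'\rfloor$. Lemma~\ref{lem:follow}, applied with $\gamma'$, shows that $X_\tau$ is within $o(1)$ of $N_+$. The same then holds for $\psi(\iota U_n)$ whenever $\chi(\iota U_n)\ne0$. The time arguments of $f$ are below $s_0$, so the left side of \eqref{eq:pathwise} vanishes. The claim is proved.

By Lemma~\ref{lem:density}, the right side of \eqref{eq:pathwise} has expectation at most
\[
C\eps^{\rho+c-3\delta\Lambda/\lambda}+C\ell\,\eps^{\rho+3\delta\Lambda/\lambda}.
\]
By \eqref{eq:LLT} and \eqref{eq:backward}, $\EE h_n(U_n)=I_n+O(\eps^{\rho+c-3\delta\Lambda/\lambda})$ for $n_-\le n\le n_+$. Since $c$ does not depend on $\delta$, fixing a small $\delta$ completes the proof.
\end{proof}

\section{Extension to arbitrary Borel sets}\label{sec:borel}

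We prove Theorem~\ref{thm:density}. Its second assertion follows from the first, because $(z,t)\mapsto S_{-t}z$ maps $\partial\DD\times(0,\infty)$ onto $\DD\setminus\{0\}$ with Jacobian $\langle b,\hat n\rangle\det DS_{-t}$.

Here $F=\R^d$, $\Lambda=\operatorname{tr}\ba$ and $p^\eps=p$. Let $a=\sigma\sigma^\top$ and $\phi=\dist(\cdot,\partial\DD)$. Fix a closed collar $\mathcal K\subset\overline\DD$ of the boundary in which $\phi$ is $C^2$ and $b\cdot\nabla\phi<0$. Let $\Lc$ be the generator of $X$, and define the Green function $\Gc$ by $\int h\,\Gc\,dx=\EE\int_0^\tau h(X_t)\,dt$. By the classical theory of the Dirichlet problem \cite[Chapter~III]{Mir70}, $\Gc$ is $C^2$ in $\mathcal K$, satisfies $\Lc^*\Gc=0$ there, and vanishes on $\partial\DD$. The density of $X_\tau$ is
\begin{equation}\label{eq:poisson}
-\tfrac12\eps^2\langle a\hat n,\hat n\rangle\,\partial_{\hat n}\Gc .
\end{equation}
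We have $\Lc^*=\frac12\eps^2\sum a_{jl}\partial_j\partial_l+\hat b\cdot\nabla-\hat c$, where $\hat b=-b+O(\eps^2)$ and all coefficients are bounded in $C^1$.

\smallskip
Step 1. We describe $u_\eps$. The set $\overline\DD$ is compact in the open set $M^u$. So, for some $\gamma_0>0$ and all $x,x'$ near $\overline\DD$,
\begin{equation}\label{eq:contract}
|S_{-t}x-S_{-t}x'|\le Ce^{-\gamma_0t}|x-x'|,\qquad\det DS_{-t}(x)=e^{-\Lambda t}\big(J(x)+O(e^{-ct})\big).
\end{equation}
By Liouville's formula, $J$ is positive and Lipschitz. For $x\in\mathcal K$, let $T_x$ be the first time at which $|S_{-t}x|=\eps$. Then $3c_1\ell\le T_x\le C\ell$ for some $c_1\in(0,1)$. By \eqref{eq:contract}, $|S_{-t}x|\ge c\eps e^{\gamma_0(T_x-t)}$ for $t\le T_x$, and $|S_{-t}x|\le C\eps$ for $t\ge T_x$. Since $p$ is positive and decays rapidly, for some $K_1$,
\begin{equation}\label{eq:u}
u_\eps(x)\asymp\eps^{-d}e^{-\Lambda T_x}\ge\eps^{K_1},\qquad q_t(x)\le Ce^{-c|t-T_x|}u_\eps(x).
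\end{equation}
If $|x-x'|\le\eps^{1-3\delta}$ and $\delta$ is small, then $|S_{-t}x-S_{-t}x'|=o(\eps)$ for $t\ge c_1\ell$. Hence, uniformly,
\begin{equation}\label{eq:slow}
u_\eps(x')=(1+o(1))\,u_\eps(x).
\end{equation}

\smallskip
Step 2. We give crude bounds. Let $V$ be a positive definite quadratic form with $b\cdot\nabla V\ge0$ near $0$. Then $\Lc V\ge c\eps^2$ on a small ball, so the mean exit time from that ball is $O(\eps^{-2})$. From outside the ball, $X$ leaves $\DD$ within a fixed time with probability tending to $1$. By the Markov property, $\sup_x\EE^x\tau\le C\eps^{-2}$.

In the variable $x/\eps^2$, the operator $\eps^2\Lc^*$ is uniformly elliptic with coefficients bounded in $C^1$. We apply the local maximum principle and the Schauder estimates, both in the interior and at the boundary \cite[Sections~6.1, 6.2, 9.7, 9.9]{GT}. After shrinking $\mathcal K$, we obtain
\begin{equation}\label{eq:crude}
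\Gc+\eps^2|\nabla\Gc|\le C\eps^{-2d}\,\EE\tau\le C\eps^{-2d-2}\quad\text{in }\mathcal K.
\end{equation}

\smallskip
Step 3. We show that, for small $\delta$ and $\mathsf h=\eps^{1-2\delta}$,
\begin{equation}\label{eq:inner}
\Gc(x)=(1+o(1))\,u_\eps(x)\quad\text{uniformly on }\{\phi=\mathsf h\}.
\end{equation}
Let $B$ be the ball of radius $\eps^{K_1+2d+5}$ centered at $x$. By \eqref{eq:u}--\eqref{eq:crude}, it suffices to show that
\[
\int_0^\infty\PP\{X_t\in B,\ \tau>t\}\,dt=(1+o(1))\int_Bu_\eps .
\]
The right side is bounded below by a fixed power of $\eps$. Times $t>K\ell$ contribute at most $C\eps^{-2}\PP\{\tau>K\ell\}$, which is negligible for large $K$ by Proposition~\ref{prop:rough}. Fix such a $K$ with $K\ell\ge2\sup_xT_x$. Then fix $\gamma<\min(\lambda_k,(1-c_1)/K)$, and then a small $\delta$.

Suppose that $\Omega_\eps$ holds, $t\le K\ell$ and $X_t\in B$. Going backward in unit steps and using \eqref{eq:flow} and \eqref{eq:contract}, we get
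\[
|X_s-S_{s-t}X_t|\le C\eps^{1-\delta},\qquad 0\le s\le t.
\]
The backward orbit of $X_t$ stays at distance at least $\mathsf h/2$ from $\partial\DD$, so $\tau>t$. Taking $s=0$, we also get $|S_{-t}x|\le C\eps^{1-\delta}$. Hence $t\ge T_x-C_2\delta\ell$, with $C_2=2/\gamma_0$.

For such $t$, put $n=\lfloor t\rfloor-n_0$, where $n_0$ is fixed and $|S_{-s}x'|\le r/4$ for all $s\ge n_0$ and $x'\in\overline\DD$. Then $X_t=\Phi(X_n)$, where the stochastic flow map $\Phi$ is independent of $X_n$ and $U_n$. By \eqref{eq:flow}, outside an event of probability $O(\eps^\infty)$ that depends only on the noise after time $n$, the map $\Phi$ is a diffeomorphism with
\[
\Phi^{-1}=S_{n-t}+O(\eps^{1-\delta}),\qquad D\Phi^{-1}=DS_{n-t}+O(\eps^c).
\]
On $\Omega_\eps$, the events $\{X_n\in\Phi^{-1}B\}$ and $\{U_n\in\Phi^{-1}B\}$ coincide, since on either of them the cutoff is inactive up to time $n$. Condition on $\Phi$, and apply Lemma~\ref{lem:density}(b) and \eqref{eq:contract}. This gives
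\[
\PP\{X_t\in B\}=\int_B\big(q_t+O(\eps^{c-d}e^{-\Lambda t})\big)\,dx'+O(\eps^\infty).
\]
Integrate over $T_x-C_2\delta\ell\le t\le K\ell$. By \eqref{eq:u}, the main term gives $(1+o(1))\int_Bu_\eps$, and the relative error is $O(\eps^{c-C_2\Lambda\delta})=o(1)$. This proves \eqref{eq:inner}.

\smallskip
Step 4. We cross the boundary layer. For $z\in\partial\DD$, put $b_z=\langle b,\hat n\rangle(z)$, $a_z=\langle a\hat n,\hat n\rangle(z)$ and $k_z=2b_z/a_z$. Let $\hat X$ be the diffusion with generator $\Lc^*+\hat c$, started at $x\in\DD$ with $|x-z|\le2\eps^2$. Stop it at the first time $\hat\tau$ at which one of the following occurs:
\begin{itemize}
\item $\phi(\hat X)\in\{0,\mathsf h\}$;
\item the time reaches $C_3\mathsf h$;
\item $|\hat X-z|$ reaches $C_4\mathsf h$.
\end{itemize}
Until then, $\phi(\hat X)$ has drift $b_z+o(1)$, and its quadratic variation grows at the rate $\eps^2(a_z+o(1))$. By the exponential martingale inequality, the martingale parts of $\hat X$ and $\phi(\hat X)$ are $o(\mathsf h)$ with probability $1-O(\eps^\infty)$. So, for suitable $C_3$ and $C_4$, the first alternative occurs with probability $1-O(\eps^\infty)$. It\^o's formula and \eqref{eq:slow}--\eqref{eq:inner} give
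\[
\Gc(x)=\EE\Big[\Gc(\hat X_{\hat\tau})e^{-\int_0^{\hat\tau}\hat c(\hat X_s)ds}\Big]=u_\eps(z)\big(\PP\{\phi(\hat X_{\hat\tau})=\mathsf h\}+o(1)\big).
\]

For fixed $\kappa>0$ and small $\eps$, the stopped process $\exp(-\kappa\phi(\hat X)/\eps^2)$ is a supermartingale if $\kappa<k_z$ and a submartingale if $\kappa>k_z$. Optional stopping, with $\kappa$ then tending to $k_z$, yields
\[
\frac{\Gc(z+\eps^2y)}{u_\eps(z)}=1-\exp\big(-k_z\,\phi(z+\eps^2y)/\eps^2\big)+o(1),
\]
uniformly in $z$ and in $|y|\le2$ with $z+\eps^2y\in\overline\DD$. By the boundary Schauder estimate, the left side is bounded in $C^2$ for $|y|\le1$. So is the explicit function on the right. By interpolation, their difference tends to $0$ in $C^1$. Therefore
\[
-\eps^2\partial_{\hat n}\Gc(z)=(k_z+o(1))\,u_\eps(z),
\]
and \eqref{eq:poisson} equals $(b_z+o(1))u_\eps(z)$ uniformly in $z$. This completes the proof of Theorem~\ref{thm:density}. \qed

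\end{document}
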